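# A one-page proof of the Denisov–Leonenko theorem on multifractal products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov and Leonenko proved that the multifractal product of a stationary process $\Lambda$ converges in $L^q$, for an integer $q\ge2$, when $\mathbb E\Lambda(0)^q<b^{q-1}$ and the $q$-point function of $\Lambda$ satisfies summability, monotonicity and mixing conditions. We give a one-page proof. It removes one factor of the product at a time and uses only a union bound and Hölder's inequality. The mixing condition turns out to be unnecessary, and so does monotonicity once summability is stated uniformly. We also give a short proof of the companion scaling law for moments.

## 1. The theorem and earlier proofs

Let $\Lambda(s)$, $s\ge 0$, be a positive, jointly measurable, strictly stationary process with $\mathbb E\Lambda(0)=1$. Let $\Lambda^{(0)},\Lambda^{(1)},\dots$ be independent copies of it, fix a real number $b>1$, and put

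$$
W_k(s)=\Lambda^{(k)}(b^ks),\qquad A_n(t)=\int_0^t W_0(s)\cdots W_n(s)\,ds,\qquad A_{-1}(t)=t .
$$

For each $t$, the sequence $(A_n(t))_{n\ge-1}$ is a nonnegative martingale. Let $A(t)$ be its almost sure limit.

Fix an integer $q\ge2$ and write

$$
m=\mathbb E\Lambda(0)^q,\qquad K(s_1,\dots,s_q)=\mathbb E[\Lambda(s_1)\cdots\Lambda(s_q)] .
$$

The function $K$ is symmetric and invariant under a common shift of its arguments. By Hölder's inequality, $K\le m$. As a function of the gaps between consecutive points, it is denoted by

$$
\rho(u_1,\dots,u_{q-1})=K(0,\;u_1,\;u_1+u_2,\;\dots,\;u_1+\dots+u_{q-1}).
$$

**Theorem A** (Denisov–Leonenko [2, Theorem 2]). *Assume:*

1. $m<b^{q-1}$;
2. $\sum_{k\ge1}\big(\rho(b^k,\dots,b^k)-1\big)<\infty$;
3. *(monotonicity) $\rho$ is nonincreasing in each variable;*
4. *(mixing) whenever $r<q-1$ and $1\le i_1<\dots<i_r\le q-1$, if $u_j=T$ for $j\in\{i_1,\dots,i_r\}$ and $u_j=0$ otherwise, then*
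$$
\lim_{T\to\infty}\rho(u)=\mathbb E\Lambda(0)^{i_1}\;\mathbb E\Lambda(0)^{i_2-i_1}\cdots\mathbb E\Lambda(0)^{q-i_r}.
$$

*Then for every $t\in[0,1]$ we have $\mathbb EA(t)^q<\infty$ and $A_n(t)\to A(t)$ in $L^q$, hence in $L^p$ for all $p\in[0,q]$.*

The threshold $b^{q-1}$ cannot be raised [2, Remark 1].

**Earlier work.** Mannersalo, Norros and Riedi [7] introduced the model, as a special case of Kahane's martingales [5], and treated $q=2$. The threshold is the one found by Kahane and Peyrière [6] for Mandelbrot cascades. Analogous moment bounds for continuous models appear in Bacry–Muzy [1] and, for exponents in $(1,2]$, in Lin–Qiu–Tan [8, Proposition A]. These last three works rely on exact independence between separated regions, which Theorem A does not assume.

To my knowledge, the original proof is the only previous proof of Theorem A at full strength. It writes $\mathbb EA_n(1)^q$ as an integral over gaps and splits the domain into $(q-1)!$ regions according to their order. In each region it attaches a scale to every gap and cuts the product $\prod_k\rho(b^ku)$ into $q$ blocks. It bounds the blocks using monotonicity, mixing and Karamata's majorization inequality. Finally it rearranges the exponents and applies convexity again.

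Donhauzer and Olenko [4] gave a more direct argument, for fields on $\mathbb R^d$, which keeps track of only the smallest gap and allows a monotone majorant in place of $K$. Donhauzer [3] adapted it to spheres. That argument also handles noninteger exponents, but it requires $m<b^d$. On the line this is $m<b$, so it does not recover Theorem A for any $q\ge3$.

## 2. What is new

Define the nonincreasing function

$$
\varepsilon(R)=\sup\big\{(K(s)-1)^+\;:\;|s_i-s_j|\ge R\text{ for all }i\ne j\big\}.
$$

**Theorem 1.** *Assume $m<b^{q-1}$ and $\sum_{k\ge1}\varepsilon(b^k)<\infty$. Define $a>1$ by $m/b^{q-1}=a^{-2q}$. Then*

$$
\sup_n\mathbb EA_n(1)^q\le\prod_{l=1}^\infty\Big(1+\varepsilon(a^l)+4q^2mb\,a^{-l}\Big)<\infty, \tag{1}
$$

*and the conclusions of Theorem A hold.*

**Theorem 1 implies Theorem A.** Under hypothesis 3 we have $\varepsilon(R)=(\rho(R,\dots,R)-1)^+$, and the terms of the series in hypothesis 2 are nonincreasing. If they are all nonnegative, that series equals $\sum_k\varepsilon(b^k)$. Otherwise $\varepsilon(b^k)=0$ for all large $k$. In both cases Theorem 1 applies. Hypothesis 4 is not used. ∎

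The original proof needs an estimate of $K$ for every way in which $q$ points can cluster. Ours needs only two estimates: $K\le 1+\varepsilon(R)$ when all the points are $R$ apart, and $K\le m$ otherwise. These suffice because we apply them to a single factor at a time, and integrate against the random measure formed by the finer factors. By self-similarity, that measure puts little of its mass in any short interval.

Using self-similarity to compare the moment of a small cell with the moment of the total mass goes back to Kahane and Peyrière [6]. Controlling $K$ through the smallest gap appears in [3, 4]. The new step is the recursion (5) below.

## 3. Proof of Theorem 1

Fix $n$. For $0\le l\le n+1$, define a random measure on $[0,\infty)$ by dropping the first $l$ factors:

$$
\mu_l(ds)=W_l(s)\cdots W_n(s)\,ds,\qquad Z_l=\mu_l([0,1]),\qquad M_l=\mathbb EZ_l^q .
$$

Thus $M_0=\mathbb EA_n(1)^q$, while $\mu_{n+1}$ is Lebesgue measure and $M_{n+1}=1$.

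Let $1\le l\le n+1$. We have $Z_{l-1}=\int_0^1W_{l-1}\,d\mu_l$, and $W_{l-1}$ is independent of $\mu_l$. Hence, by Tonelli's theorem,

$$
M_{l-1}=\mathbb E\int_{[0,1]^q}K(b^{l-1}s)\,\mu_l(ds_1)\cdots\mu_l(ds_q). \tag{2}
$$

Since $K\le m$, this gives $M_{l-1}\le mM_l$. So every $M_l$ is finite, and

$$
M_0\le m^lM_l. \tag{3}
$$

**Step 1: the heaviest cell is light.** Cover $[0,1]$ by $\lceil b^l\rceil\le 2b^l$ consecutive intervals of length $b^{-l}$, called cells. Let $H_l$ be the largest $\mu_l$-mass of a cell. For each cell $I$, stationarity and the substitution $u=b^ls$ give

$$
\mathbb E\mu_l(I)^q=b^{-lq}\,\mathbb EA_{n-l}(1)^q\le b^{-lq}M_0 .
$$

The inequality holds because the $q$-th moments of a nonnegative martingale are nondecreasing. Bounding the maximum by the sum and using (3), we get

$$
\mathbb EH_l^q\le\sum_I\mathbb E\mu_l(I)^q\le 2b^{-l(q-1)}m^lM_l=2a^{-2ql}M_l .
$$

Therefore, by Hölder's inequality,

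$$
\mathbb E\big[H_lZ_l^{q-1}\big]\le(\mathbb EH_l^q)^{1/q}M_l^{1-1/q}\le 2a^{-2l}M_l. \tag{4}
$$

**Step 2: one more factor costs little.** Let $R\ge1$. By the definition of $\varepsilon$ and the bound $K\le m$,

$$
K(b^{l-1}s)\le 1+\varepsilon(R)+m\sum_{i<j}\mathbf 1\big\{|s_i-s_j|<Rb^{1-l}\big\}.
$$

Insert this into (2). For fixed $s_i$, the points $s_j\in[0,1]$ with $|s_i-s_j|<Rb^{1-l}$ are covered by at most $2bR+2\le4bR$ cells. Integrating over $s_j$ first, we see that each indicator has integral at most $4bR\,H_lZ_l^{q-1}$. There are fewer than $q^2/2$ indicators, so

$$
M_{l-1}\le(1+\varepsilon(R))\,M_l+2q^2mbR\;\mathbb E\big[H_lZ_l^{q-1}\big].
$$

Take $R=a^l$ and apply (4):

$$
M_{l-1}\le\Big(1+\varepsilon(a^l)+4q^2mb\,a^{-l}\Big)M_l. \tag{5}
$$

**Conclusion.** Multiplying (5) over $l=1,\dots,n+1$ and using $M_{n+1}=1$ gives the first inequality in (1). To see that the product is finite, choose an integer $N$ with $a^N\ge b$. Then $\varepsilon(a^l)\le\varepsilon(b^{\lfloor l/N\rfloor})$, so

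$$
\sum_{l\ge1}\varepsilon(a^l)\le N\sum_{k\ge0}\varepsilon(b^k)<\infty .
$$

For $t\in[0,1]$ we have $0\le A_n(t)\le A_n(1)$. So the martingale $A_n(t)$ is bounded in $L^q$, and it converges in $L^q$ by Doob's theorem. ∎

This completes the proofs of Theorem 1 and Theorem A. The remaining sections are complements.

## 4. The scaling law

The other general result of [2], Theorem 3 there, is the scaling law for the moments of $A(t)$. It also has a short proof. The first bound below follows [2]. For the second, one application of Jensen's inequality replaces their induction over scales.

Let $p>0$ be real, $p\ne1$, with $m_p:=\mathbb E\Lambda(0)^p<\infty$. Put

$$
r(s)=\frac{\mathbb E[\Lambda(0)^{p-1}\Lambda(s)]}{m_p},\qquad \delta_j=\sup_{0\le s\le b^{-j}}|r(s)-1| .
$$

By Hölder's inequality, $r\le1$ if $p>1$ and $r\ge1$ if $p<1$. So $\delta_j$ is the quantity written $|\rho_p(b^{-j})|$ in [2].

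**Theorem 2.** *If $p>1$, assume that $A_n(1)\to A(1)$ in $L^p$. If $p<1$, assume that $\mathbb P(A(1)>0)>0$. If $\sum_{j>N}\delta_j<\infty$ for some $N$, then there are constants $0<c\le C<\infty$ such that*

$$
c\,t^{\,p-\log_bm_p}\le\mathbb EA(t)^p\le C\,t^{\,p-\log_bm_p},\qquad 0<t\le1 .
$$

Under the hypotheses of Theorem 1, the assumption on $A(1)$ holds for every $p\le q$.

In [2] this assumption is worded as "$A(t)\in\mathcal L_p$", but the proof there uses convergence in $L^p$. Some assumption excluding $A\equiv0$ is necessary. Indeed, if $\Lambda(s)\equiv\xi$ for a bounded nonconstant positive random variable $\xi$ of mean one, then every $\delta_j$ is zero, yet $A(t)=0$ almost surely.

*Proof.* Write $x\preceq y$ for $x\le y$ if $p>1$, and for $x\ge y$ if $p<1$. For $f\ge0$ and a measure $\nu$ of total mass $|\nu|\in(0,\infty)$, Jensen's inequality reads

$$
\Big(\int f\,d\nu\Big)^p\preceq|\nu|^{p-1}\int f^p\,d\nu. \tag{6}
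$$

For $t\le1$ we have $\mathbb EA_n(t)^p\to\mathbb EA(t)^p$. This follows from $L^p$-boundedness if $p>1$, and from the boundedness of $A_n(t)^p$ in $L^{1/p}$ if $p<1$. The martingale property then gives $\mathbb EA_n(t)^p\preceq\mathbb EA(t)^p$.

Since $A(t)$ is nondecreasing in $t$ and $0<\mathbb EA(1)^p<\infty$, it suffices to show that $\mathbb EA(b^{-k})^p$ is comparable to $m_p^kb^{-kp}$ for large integers $k$.

*First bound.* Let $n\ge k$. Apply (6) with $f=W_0\cdots W_{k-1}$ and with $\nu$ the restriction of $\mu_k$ to $[0,b^{-k}]$. These are independent, and $|\nu|$ has the law of $b^{-k}A_{n-k}(1)$. Hence

$$
\mathbb EA_n(b^{-k})^p\preceq m_p^k\,\mathbb E|\nu|^p=m_p^kb^{-kp}\,\mathbb EA_{n-k}(1)^p .
$$

Letting $n\to\infty$ gives $\mathbb EA(b^{-k})^p\preceq m_p^kb^{-kp}\,\mathbb EA(1)^p$.

*Second bound.* Enlarge $N$ so that $\sum_{j>N}\delta_j\le\frac12$. For $k>N$ put

$$
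h=k-N,\qquad U=A_{h-1}(b^{-k}),\qquad V=W_0(0)\cdots W_{h-1}(0).
$$

By independence, $\mathbb EV^p=m_p^h$ and

$$
\mathbb E[UV^{p-1}]=m_p^h\int_0^{b^{-k}}\prod_{i=0}^{h-1}r(b^is)\,ds=\theta\,m_p^hb^{-k}
$$

for some $\theta\in[\frac12,2]$. The range of $\theta$ follows from $|r(b^is)-1|\le\delta_{k-i}$ and $k-i>N$. Now apply (6) on the probability space, with $f=U/V$ and $d\nu=V^p\,d\mathbb P$:

$$
\theta^pm_p^{k-N}b^{-kp}=\big(\mathbb E[UV^{p-1}]\big)^p(\mathbb EV^p)^{1-p}\preceq\mathbb EU^p\preceq\mathbb EA(b^{-k})^p .
$$

The two bounds go in opposite directions, and together they prove the theorem. ∎

## 5. Examples and higher dimensions

### Log-normal products

Let $\Lambda=e^{X-\sigma^2/2}$, where $X$ is a measurable centred stationary Gaussian process with covariance $\Gamma$ and $\Gamma(0)=\sigma^2$. Then

$$
K(s)=\exp\sum_{i<j}\Gamma(s_i-s_j),\qquad r(s)=e^{(p-1)(\Gamma(s)-\sigma^2)} .
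$$

Suppose $\Gamma(\tau)\le C\tau^{-\alpha}$ for large $\tau$, with $\alpha>0$. Then $\varepsilon(R)=O(R^{-\alpha})$, so Theorem 1 applies whenever $b>e^{q\sigma^2/2}$. If also $\sigma^2-\Gamma(\tau)=O(|\tau|^\beta)$ near $0$, with $\beta>0$, then Theorem 2 applies for all $p\le q$.

These are the convergence and scaling assertions of [2, Theorem 4]. The proof there uses that $\Gamma$ is monotone. Here oscillating covariances such as $\sigma^2e^{-|\tau|}\cos\tau$ are allowed, so Theorem 1 is strictly more general than Theorem A.

### Ornstein–Uhlenbeck products

Let $X$ be a stationary Lévy-driven Ornstein–Uhlenbeck process with rate $\lambda>0$. Put $g(z)=\log\mathbb Ee^{zX(0)}$ and $\Lambda=e^{X-g(1)}$. Assume, as the proof of [2, Theorem 5] does, that $g$ is finite on $[0,q]$ with finite one-sided derivatives at both ends. Being convex, $g$ is then Lipschitz on $[0,q]$.

The innovation $Y=X(t+u)-e^{-\lambda u}X(t)$ is independent of the process up to time $t$, so $\log\mathbb Ee^{zY}=g(z)-g(ze^{-\lambda u})$ for $z\in[0,q]$. Expanding in innovations gives the following formulas of [2]. For $s_1\le\dots\le s_q$,

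$$
\log K(s)=\sum_{j<q}\big[g(1+v_j)-g(1)-g(v_j)\big],\qquad v_j=\sum_{i>j}e^{-\lambda(s_i-s_j)} .
$$

For $0<p\le q$ and small $s$,

$$
\log r(s)=g(p-1+e^{-\lambda s})-g(p)+g(1)-g(e^{-\lambda s}).
$$

Since $g$ is Lipschitz and $g(0)=0$, we get $\varepsilon(R)=O(e^{-\lambda R})$ and $\delta_j=O(b^{-j})$. So Theorems 1 and 2 both apply when $m<b^{q-1}$, with no monotonicity or mixing to verify.

### Random fields

Let $\Lambda$ be a positive, measurable, strictly stationary field on $\mathbb R^d$ with mean one. Integrate over $[0,1]^d$, and define $\varepsilon$ with the Euclidean distance. Assume $\sum_k\varepsilon(b^k)<\infty$ and

$$
m<b^{d(q-1)} .
$$

Define $a>1$ by $m/b^{d(q-1)}=a^{-(d+1)q}$, and repeat Section 3 with cubes of side $b^{-l}$ as cells.

There are at most $2^db^{dl}$ cells, each with $\mathbb E\mu_l(I)^q\le b^{-dlq}M_0$. So (4) becomes $\mathbb E[H_lZ_l^{q-1}]\le2^da^{-(d+1)l}M_l$. A ball of radius $Rb^{1-l}$ meets at most $(4bR)^d$ cells. Taking $R=a^l$ gives

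$$
M_{l-1}\le\Big(1+\varepsilon(a^l)+q^2m(8b)^d\,a^{-l}\Big)M_l ,
$$

and $L^q$ convergence follows as before. For integer $q$ and strictly stationary fields, this replaces the condition $m<b^d$ of [4] by $m<b^{d(q-1)}$.
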